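# Jordan Structure of Exceptional Points in the Baxter-Fendley Free Parafermion Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The energies of Baxter's $Z_N$ clock chain on $L$ sites are built from $L$ quasienergies. Henry and Batchelor found complex values of a uniform field at which two quasienergies coincide, and argued that these are exceptional points. Here the open chain is treated for arbitrary complex couplings and degeneracies of any multiplicity. When no coupling vanishes, the Hamiltonian is proved to be similar to a multiplication operator in an explicit ring which depends only on the quasienergies. This gives a necessary and sufficient condition for an exceptional point, and a formula for its order. The highest order grows as $(N-1)L^2/2N$ for free ends and equals $1+(N-1)L(L+1)/2$ with a boundary field, and couplings attaining both are given. The free fermion rule for the smaller Jordan blocks is shown to extend to many cases, but to have counterexamples for every $N\ge3$. The uniform chain is proved to have exactly $N(L-1)$ exceptional points, all inside the unit circle.

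## 1 Introduction

The free parafermion model is a chain of $L$ clocks with $N\geq2$ states each. With site-dependent couplings its Hamiltonian is

$$H=-\sum_{j=1}^{L}\lambda_jX_j-\sum_{j=1}^{L-1}J_jZ_j^\dagger Z_{j+1}-J_LZ_L^\dagger ,\tag{1}$$

acting on $V=(\mathbb C^N)^{\otimes L}$. Here $Z|a\rangle=\omega^a|a\rangle$, $X|a\rangle=|a+1 \bmod N\rangle$ and $\omega=e^{2\pi i/N}$. The usual chain with free ends has $J_L=0$, and $J_L\ne0$ adds a boundary field. All couplings may be complex. The chain will be called *connected* if no coupling vanishes, with the possible exception of $J_L$.

Label the terms $h_{2j-1}=\lambda_jX_j$ and $h_{2j}=J_jZ_j^\dagger Z_{j+1}$, with $Z_{L+1}=1$. Neighbouring terms satisfy $h_ih_{i+1}=\omega h_{i+1}h_i$, all other pairs commute, and $b_i=h_i^N$ is a number. The quasienergies $\epsilon_j$ are defined by

$$P(z)=\sum_{\sigma}(-z)^{|\sigma|}\prod_{i\in\sigma}b_i=\prod_{j=1}^L(1-z\epsilon_j^N),\tag{2}$$

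where $\sigma$ runs over the subsets of $\{1,\dots,2L\}$ with no two consecutive elements. As found by Baxter [1] and explained algebraically by Fendley [2], the energies are

$$E=-\sum_{j=1}^L\omega^{a_j}\epsilon_j,\qquad a_j\in\{0,\dots,N-1\}.\tag{3}$$

### 1.1 Exceptional points and Jordan blocks

An *exceptional point* (EP) is a choice of couplings for which $H$ is not diagonalisable. Its *order* is the size of the largest Jordan block.

Henry and Batchelor [3] studied the uniform chain with a complex field. They located the points where two quasienergies meet and counted $N(L-1)$ of them. They concluded, from an informal argument supported by numerical tests, that each carries $\frac12(N^L-N^{L-1})$ blocks of size two. Similar EPs were later found in the XY chain [4], whose Jordan chains were constructed by Li, Liu and Batchelor [5]. For the periodic clock chain, the same three authors obtained the spectrum with algebraic multiplicities [6], and Feng and Chen studied EPs produced by the closing bond [7].

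Higher degeneracies are understood for free fermions. Suppose that $n$ fermions occupy a single-particle Jordan block of size $m$, and let $g_j$ be the coefficients of the $q$-binomial $\binom mn_q$, which has degree $D=n(m-n)$. There are then

$$g_j-g_{j-1}\ \text{ blocks of size }\ D+1-2j,\qquad 0\le j\le D/2.\tag{4}$$

This rule rests on a conjecture of Prosen [8], proved by Kitahama et al. [9]. It uses the Fock space structure, which is not available for $N>2$. To my knowledge the Jordan structure of Eq. (1) has not been determined for $N>2$, and that is the subject of this work.

The method is to identify the Hilbert space with the ring defined by the functional relation of the transfer matrix. This point of view is due to Mukhin, Tarasov and Varchenko [10] for Gaudin models, where Rimányi et al. also met the cohomology of flag manifolds [11].

## 2 The commuting charges

The operator analogue of Eq. (2) is the transfer matrix

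$$T(u)=\sum_\sigma(-u)^{|\sigma|}\prod_{i\in\sigma}h_i=1+\sum_{s=1}^L(-u)^sQ_s ,$$

so that $H=-Q_1$. Only two known properties are needed:

$$[Q_s,Q_{s'}]=0,\qquad \prod_{a=0}^{N-1}T(\omega^au)=P(u^N).\tag{5}$$

These go back to Refs. [2,12], and Mann et al. [13] prove them for a class of models containing Eq. (1). They are polynomial identities in the couplings, so they hold for all complex values.

Equation (5) also shows that Eq. (3) gives the correct algebraic multiplicities. The couplings for which the $\epsilon_j^N$ are distinct and nonzero form a connected dense subset of $\mathbb C^{2L}$. On this set each joint eigenvalue of $T(u)$ is one of the $N^L$ distinct polynomials $\prod_j(1-u\omega^{a_j}\epsilon_j)$, and their multiplicities are locally constant. When all $J_j=0$ we have $T(u)=\prod_j(1-u\lambda_jX_j)$, and each occurs once. Each therefore occurs once throughout the set, and the characteristic polynomial of $H$ follows everywhere by continuity.

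## 3 Motivation from short chains

A repeated quasienergy does not by itself produce an EP. For $L=2$, $J_1=J_2=0$ and $\lambda_1=\lambda_2=1$, we have $P=(1-z)^2$, but $H=-X_1-X_2$ is diagonalisable. A proof must therefore use the fact that the chain is connected.

Nor can the blocks be guessed from the fermionic case. Take $N=L=3$ with free ends, and restrict to the nine-dimensional sector $X_1X_2X_3=1$. The operator $\Gamma=Z_1Z_2Z_3X_1X_3^\dagger$ preserves this sector and satisfies $\Gamma H=\omega H\Gamma$. (Such spectral rotations are also used in Ref. [7].) Thus $H$ consists of three $3\times3$ blocks which map the eigenspaces of $\Gamma$ cyclically into one another. By Eq. (3), the product of their determinants is proportional to

$$\left(\lambda_1^3+\lambda_2^3+\lambda_3^3+J_1^3+J_2^3-3\lambda_1\lambda_2\lambda_3\right)^3 .$$

The cubic is irreducible, so each determinant is a multiple of it, and all three vanish together.

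When $\epsilon_1=\epsilon_2=\epsilon_3=\lambda_1\lambda_2\lambda_3=1$, the sector has six states with $E=0$, and hence at least three eigenvectors at this energy. The natural extension of Eq. (4), with the $q$-multinomial $1+2q+2q^2+q^3$, would predict only two blocks, of sizes 4 and 2.

## 4 Complex couplings and Jordan structure

The chain is assumed to be connected until Section 4.8. The number of nonzero terms is $M=2L-1$ or $M=2L$. Write $P(z)=1+\sum_{s=1}^L(-z)^sp_s$, and let $p^0\in\mathbb C^L$ be the coefficients for the chain of interest.

### 4.1 Moving the quasienergies

Connectedness enters only through the following fact.

**Lemma 1.** *There is a holomorphic family of couplings, defined for $p$ near $p^0$ and passing through the given chain, whose polynomial (2) has coefficients $p$.*

*Proof.* Let $F_i$ be the polynomial (2) of the terms $h_i,\dots,h_M$ alone. Then $F_1=P$, $F_i(0)=1$, $\deg F_i\le\lfloor (M-i+2)/2\rfloor$, and

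$$F_i=F_{i+1}-zb_iF_{i+2},\qquad F_{M+1}=F_{M+2}=1.\tag{6}$$

Keep $F_2$ fixed, vary $F_1$, and run the recursion in the other direction by setting

$$b_i=F_{i+1}'(0)-F_i'(0),\qquad F_{i+2}=\frac{F_{i+1}-F_i}{zb_i},\qquad i=1,\dots,M.$$

At $p^0$ this returns the original nonzero $b_i$, so every step is holomorphic nearby. Each step preserves the normalisation and the degree bound, which forces $F_{M+1}=F_{M+2}=1$. Hence $F_1$ is the polynomial of the new $b_i$. These are nonzero, so they have holomorphic $N$th roots. ∎

### 4.2 The Hilbert space as a ring

Introduce commuting variables $t_1,\dots,t_L$ and put $\tau(u)=1+\sum_s(-u)^st_s$. Define polynomials $\pi_s(t)$ by

$$\prod_{a=0}^{N-1}\tau(\omega^au)=1+\sum_{s=1}^L(-u^N)^s\pi_s(t).$$

If $t_s$ is the elementary symmetric polynomial $e_s(y_1,\dots,y_L)$, then $\pi_s=e_s(y_1^N,\dots,y_L^N)$. Equation (5) says that $V$ is a module over

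$$A=\mathbb C[t_1,\dots,t_L]\big/\big(\pi_1(t)-p_1^0,\dots,\pi_L(t)-p_L^0\big).\tag{7}$$

**Theorem 1.** *For a connected chain there is a linear isomorphism $V\cong A$ under which each $Q_s$ becomes multiplication by $t_s$. In particular, connected chains with the same $N$, $L$ and $P$ have similar Hamiltonians.*

*Proof.* Give $t_s$ degree $s$. The $\pi_s$ are homogeneous of degree $Ns$ and vanish simultaneously only at $t=0$. Hence $S=\mathbb C[t]$ is a free module of rank $\prod_s(Ns/s)=N^L$ over $B=\mathbb C[p]$, where $p_s$ acts as $\pi_s(t)$. In particular $\dim A=N^L$.

Let $\hat B=\mathbb C[[p-p^0]]$, and let $t^{\mathbf n}$ run over the solutions of $\pi(t)=p^0$. By [14, Cor. 7.6],

$$S\otimes_B\hat B=\prod_{\mathbf n}\hat S_{\mathbf n},\qquad \hat S_{\mathbf n}=\mathbb C[[t-t^{\mathbf n}]].$$

Setting $p=p^0$ gives a corresponding decomposition $A=\prod_{\mathbf n}A_{\mathbf n}$.

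Now let $t_s$ act on $\mathcal V=V\otimes\hat B$ as the charge $Q_s(p)$ of the family in Lemma 1. By Eq. (5) this makes $\mathcal V$ a module over $S\otimes_B\hat B$. It therefore splits into finitely generated $\hat S_{\mathbf n}$-modules $\mathcal V_{\mathbf n}$.

Each $\mathcal V_{\mathbf n}$ is a direct summand of a free module over the local ring $\hat B$, so it is free over $\hat B$. If it is nonzero, the $L$ elements $p_s-p_s^0$ form a regular sequence on it, and it has depth $L$ over $\hat S_{\mathbf n}$. The Auslander-Buchsbaum formula [14, Thm. 19.9] states that, over a regular local ring of dimension $L$, the depth and projective dimension of a nonzero finitely generated module add to $L$. Thus $\mathcal V_{\mathbf n}$ is free over $\hat S_{\mathbf n}$, of some rank $r_{\mathbf n}\ge0$.

If some $r_{\mathbf n}\ge2$, the characteristic polynomial of $H(p)$ has a repeated factor over $\hat B$, and its discriminant vanishes identically. This is impossible, because the energies (3) are distinct for generic $p$. So $r_{\mathbf n}\le1$. Since

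$$\sum_{\mathbf n} r_{\mathbf n}\dim A_{\mathbf n}=\dim V=N^L=\sum_{\mathbf n}\dim A_{\mathbf n},$$

every $r_{\mathbf n}$ equals one. Setting $p=p^0$ gives $V\cong A$. ∎

### 4.3 Quasienergy degeneracies

Group the quasienergies into *clusters* with equal $N$th powers. Let the distinct nonzero values be $\epsilon_c^N$, with multiplicities $m_c$ for $c=1,2,\dots$, and let zero have multiplicity $m_0$. For free ends $m_0=0$, since $p_L=\prod_j\lambda_j^N$.

The solutions of $\pi(t)=p^0$ are

$$\tau(u)=\prod_{c\geq1}\prod_{a=0}^{N-1}(1-u\omega^a\epsilon_c)^{n_{ca}},\qquad \sum_an_{ca}=m_c .$$

The label $\mathbf n=(n_{ca})$ thus records how many members of cluster $c$ carry the phase $\omega^a$. The corresponding energy is $E_{\mathbf n}=-\sum_{c,a}n_{ca}\omega^a\epsilon_c$.

Two graded rings describe the clusters, each with a distinguished element $\ell$ of degree one. Given $n=(n_0,\dots,n_{N-1})$ with sum $m$, divide the variables $x_1,\dots,x_m$ into groups $I_a$ of sizes $n_a$, and put

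$$R(n)=\frac{\mathbb C[x_1,\dots,x_m]^{S_{n_0}\times\dots\times S_{n_{N-1}}}}{(e_1(x),\dots,e_m(x))},\qquad \ell=\sum_a\omega^a\sum_{i\in I_a}x_i .\tag{8}$$

The numerator consists of the polynomials symmetric within each group. This is Borel's presentation of the cohomology ring of the manifold of flags in $\mathbb C^m$ with steps $n_a$ [15]. For the zero cluster put

$$C(m)=\frac{\mathbb C[y_1,\dots,y_m]^{S_m}}{(e_1(y^N),\dots,e_m(y^N))},\qquad \ell=y_1+\dots+y_m ,\tag{9}$$

with $C(0)=\mathbb C$. This ring has been studied in commutative algebra [16].

**Theorem 2.** *The joint generalised eigenspace of the charges with label $\mathbf n$ is*

$$V_{\mathbf n}\cong C(m_0)\otimes\bigotimes_{c\ge1}R(n_c),\qquad H=E_{\mathbf n}-\ell_0-\sum_{c\geq1}\epsilon_c\ell_c ,\tag{10}$$

*where $\ell_c$ is multiplication by $\ell$ in the factor belonging to cluster $c$.*

*Proof.* By Theorem 1, $V_{\mathbf n}\cong A_{\mathbf n}$. Over $\hat S_{\mathbf n}$, Hensel's lemma factorises $y^L\tau(1/y)$ uniquely into monic polynomials which reduce to $y^{m_0}$ and $(y-\omega^a\epsilon_c)^{n_{ca}}$. The coefficients of these factors are again local coordinates. Write their formal roots as $y_i$ for the first factor, and as $y_i=\omega^a\epsilon_c(1+x_i)$ for the others. Then $\hat S_{\mathbf n}$ is the ring of power series in these variables which are symmetric within each group, and $-t_1=-\sum_iy_i$ is exactly the expression in Eq. (10).

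The relations of $A_{\mathbf n}$ state that $\prod_i(w-y_i^N)=\prod_j(w-\epsilon_j^N)$ as polynomials in $w$. By uniqueness of Hensel factorisation, this is equivalent to the same statement for each cluster separately. The zero cluster gives the relations (9). Cluster $c$ gives $e_k(\tilde x)=0$ for $1\le k\le m_c$, where $\tilde x_i=(1+x_i)^N-1$.

The substitution $x\mapsto(1+x)^N-1$ is an invertible power series. It therefore induces an automorphism of the ring of fully symmetric power series in $m_c$ variables, which must preserve the maximal ideal. Hence the $e_k(\tilde x)$ generate the same ideal as the $e_k(x)$, giving the relations (8). ∎

The factors $\epsilon_c$ multiplying $\ell_c$ can be removed by rescaling the $x_i$. The block sizes on $V_{\mathbf n}$ therefore depend only on $N$, $m_0$ and $\mathbf n$. If different labels happen to give the same energy, their blocks simply occur side by side.

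### 4.4 The order of an EP

The rings (8) and (9) are complete intersections, so their graded dimensions can be read from the degrees of their generators and relations. With $(q)_m=\prod_{k=1}^m(1-q^k)$, the graded dimension of $V_{\mathbf n}$ is

$$\sum_jg_jq^j=\prod_{k=1}^{m_0}\frac{1-q^{Nk}}{1-q^k}\ \prod_{c\ge1}\frac{(q)_{m_c}}{\prod_a(q)_{n_{ca}}}.\tag{11}$$

This is a polynomial of degree

$$D_{\mathbf n}=\sum_{c\ge1}\sum_{a<b}n_{ca}n_{cb}+\tfrac12(N-1)\,m_0(m_0+1).\tag{12}$$

**Theorem 3.** *On $V_{\mathbf n}$, the Hamiltonian has exactly one Jordan block of size $D_{\mathbf n}+1$, and all other blocks are smaller. Consequently a connected chain is diagonalisable if and only if the $\epsilon_j^N$ are distinct and nonzero.*

*Proof.* Write $D=D_{\mathbf n}$. The operator $\nu=H-E_{\mathbf n}$ raises the degree by one, so $\nu^{D+1}=0$ and $\nu^D$ has rank at most $g_0=1$. In the multinomial expansion of $\nu^D$, only the product of the top powers of the $\ell_c$ can survive. It is therefore enough to show that $\ell^d\neq0$ in each factor, where $d$ is the top degree of that factor.

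Suppose that $G(\xi_1,\dots,\xi_m)$ is homogeneous of degree $d$, and is annihilated by the defining relations when each variable is replaced by $\partial_i=\partial/\partial\xi_i$. If $\xi^*$ is the vector of coefficients of $\ell$, then $\ell(\partial)^dG=d!\,G(\xi^*)$. So it suffices to find such a $G$ with $G(\xi^*)\ne0$.

For $R(n)$, let $\Delta=\prod_{i<j}(\xi_j-\xi_i)$, and let $\Delta_n$ be the product of those factors with $i$ and $j$ in the same group. We have $e_k(\partial)\Delta=0$, since it is antisymmetric and of lower degree than $\Delta$. Take $G=\Delta_n(\partial)\Delta$. Every factor of $\Delta_n$ vanishes at $\xi^*$, so a nonzero contribution requires all the derivatives to act on these factors. Hence

$$G(\xi^*)=\pm\big(\Delta_n(\partial)\Delta_n\big)\prod_{a<b}(\omega^a-\omega^b)^{n_an_b}\neq0 ,$$

since $\Delta_n(\partial)\Delta_n$ is a positive number. This is the classical degree formula for a flag manifold, evaluated on a complex class.

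For $C(m)$, let $W=\det(\xi_i^{Nj-1})_{i,j=1}^m$. Differentiating a column $Nk$ times gives zero or a multiple of another column. Thus $\sum_i\partial_i^{Nk}W=0$ for all $k\ge1$, and $e_k(\partial^N)W=0$ by Newton's identities. Take $G=\Delta(\partial)W$, which has degree $(N-1)m(m+1)/2$. Expanding $\Delta$ as a determinant gives

$$G(1,\dots,1)=m!\,\det\Big(\prod_{r=1}^{k-1}(Nj-r)\Big)_{j,k=1}^m=m!\prod_{j<j'}N(j'-j)\ne0 .$$

Finally, $D_{\mathbf n}=0$ for every $\mathbf n$ exactly when $m_0=0$ and all $m_c=1$. ∎

### 4.5 EPs of maximal order

For free ends, merging two clusters cannot decrease Eq. (12). The order is therefore at most

$$1+\frac12\Big(L^2-\sum_an_a^2\Big),\tag{13}$$

where the $n_a$ sum to $L$ and are as equal as possible. This is $1+(N-1)L^2/2N$ when $N$ divides $L$. With a boundary field, Eq. (12) is largest for $m_0=L$, and the order is at most

$$1+\tfrac12(N-1)L(L+1).\tag{14}$$

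Both bounds are attained. Suitable couplings come from the classical continued fraction for the binomial function [17]:

$$b_1=L,\qquad b_{2j}=\frac{j-L}{2(2j-1)},\qquad b_{2j+1}=\frac{j+L}{2(2j+1)},\qquad 1\le j\le L-1.\tag{15}$$

Gauss's contiguous relation is

$${}_2F_1(\alpha,\beta;\gamma;z)={}_2F_1(\alpha,\beta+1;\gamma+1;z)-\frac{\alpha(\gamma-\beta)z}{\gamma(\gamma+1)}\,{}_2F_1(\alpha+1,\beta+1;\gamma+2;z).$$

It shows that Eq. (6) is solved, for $1\le j\le L$, by

$$F_{2j}={}_2F_1(j-L,j-1;2j-1;z),\qquad F_{2j+1}={}_2F_1(j-L,j;2j;z).$$

In particular $F_2=1$ and $F_3=[1-(1-z)^L]/(Lz)$, so that $P=F_1=(1-z)^L$. All quasienergies coincide, and the bound (13) is attained.

Now replace $L$ by $L+1$ in Eq. (15), discard $b_1$, and lower the other indices by one. This gives an $L$-site chain with a boundary field and $P=1$. Its Hamiltonian is nilpotent and attains the bound (14).

For odd $N$ both examples can be realised with real couplings. By Lemma 1, every pattern of multiplicities allowed by the boundary condition occurs arbitrarily close to these examples.

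### 4.6 The smaller blocks

In a graded ring of top degree $d$, an element $\ell$ of degree one is called *Lefschetz* if $\ell^{d-2j}$ maps degree $j$ bijectively to degree $d-2j+j=d-j$ for all $j\le d/2$. Equivalently, $\ell$ is the raising operator of an $\mathfrak{sl}_2$ action in which degree $j$ has weight $2j-d$. This property passes to tensor products. If it holds for every factor of Eq. (10), then *all* blocks on $V_{\mathbf n}$ are given by the rule (4), with $g_j$ and $D$ taken from Eqs. (11) and (12).

The hard Lefschetz theorem for flag manifolds [18] states that $\sum_a\alpha_a\sum_{i\in I_a}x_i$ is Lefschetz in $R(n)$ whenever the $\alpha_a$ of the occupied groups are real and distinct. (See also Ref. [19].) Here the coefficients $\omega^a$ are complex, but two general cases can be reduced to the real one.

**Theorem 4.** *The element $\ell$ is Lefschetz in $R(n)$ if* (a) *at most two phases are occupied, or* (b) *$N$ is a prime exceeding a bound which depends only on $m$.*

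*Proof.* (a) With one occupied phase the ring is $\mathbb C$. With two, the relation $e_1=0$ gives $\ell=(\omega^a-\omega^b)\sum_{i\in I_a}x_i$, a nonzero multiple of a real Lefschetz element.

(b) Fix the $r\le m$ nonzero occupation numbers, for which there are finitely many choices. Let $\mathcal D(\alpha_1,\dots,\alpha_r)$ be the product of the determinants of the Lefschetz maps, in rational bases. It is a rational polynomial, of degree $\delta$ say, and it is nonzero at real points with distinct coordinates. Put $\kappa=4\delta+1$, and let $N>\kappa^r$ be prime.

Suppose that $\mathcal D(\omega^{a_1},\dots,\omega^{a_r})=0$ with the $a_i$ distinct modulo $N$. Dirichlet's approximation theorem gives an integer $1\le v\le\kappa^r$ such that $va_i\equiv k_i \pmod N$ with $|k_i|\le N/\kappa$. The $k_i$ are distinct, since $v$ is invertible modulo $N$.

The Laurent polynomial $\mathcal D(s^{k_1},\dots,s^{k_r})$ is then nonzero at $s=2$. It vanishes at $s=\omega$, by the Galois automorphism $\omega\mapsto\omega^v$. But its exponents span less than $N/2$, while $\omega$ has degree $N-1$ over $\mathbb Q$. This is a contradiction. ∎

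Part (a) gives the full Jordan form, for every $N$, whenever the quasienergies are nonzero and at most doubly degenerate. It also recovers the fermionic rule for $N=2$.

### 4.7 The case $(1,m-2,1)$

The failure seen in Section 3 belongs to a family which can be analysed exactly. Let $m\ge3$, let the phases $\omega^a$ and $\omega^{a'}$ be occupied once each, and let a third phase $\omega^{a''}$ be occupied $m-2$ times. Eliminating the third group of variables gives

$$R(n)=\mathbb C[x,y]/(\eta_{m-1},\eta_m),\qquad \eta_k=\sum_{i=0}^kx^iy^{k-i},$$

$$\ell\propto x-\zeta y,\qquad \zeta=-\frac{\omega^{a'}-\omega^{a''}}{\omega^a-\omega^{a''}}.$$

Three distinct points on a circle are not collinear, so $\zeta\ne0,1$.

**Theorem 5.** *The rule (4) holds for this ring if and only if*

$$\Theta_r(\zeta)=\sum_{i=0}^{m-1-r}\binom{r+i}{r}\binom{m-1-i}{r}\zeta^i\neq0\qquad\text{for }r=0,\dots,m-2 .\tag{16}$$

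*Proof.* The rule implies that $\ell^k$ has rank $\sum_j\min(g_j,g_{j+k})$, which requires maximal rank in every degree. It is therefore equivalent to the Lefschetz property. The top degree is $2m-3$, so the question is whether $\ell^{2r+1}$ annihilates a nonzero form of degree $m-2-r$.

The ideal equals $(\eta_{m-1},y^m)$, and $(x-y)\eta_{m-1}=x^m-y^m$. It follows that a form $f$ lies in the ideal exactly when $(x-y)f\in(x^m,y^m)$. Setting $y=1$, a kernel exists exactly when some nonzero polynomial

$$\Phi(x)=x^mf_1(x)+f_2(x),\qquad \deg f_1,\deg f_2\le r,$$

is divisible by $(x-\zeta)^{2r+1}(x-1)$.

The derivative $\Phi^{(r+1)}$ is $x^{m-1-r}$ times a polynomial of degree at most $r$, and it must vanish to order $r$ at $\zeta$. Divisibility by $(x-\zeta)^{2r+1}$ therefore forces

$$\Phi(x)\propto\int_\zeta^x(x-v)^r(v-\zeta)^rv^{m-1-r}\,dv ,$$

and conversely this integral has the required form and divisibility. It remains to impose $\Phi(1)=0$. Substituting $v=s+(1-s)\zeta$ and evaluating the beta integrals shows that $\Phi(1)$ is a nonzero multiple of $(1-\zeta)^{2r+1}\Theta_r(\zeta)$. ∎

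The choice $(a,a',a'')=(-1,1,0)$ gives $\zeta=\omega$. Then $\Theta_0=1+\omega+\dots+\omega^{m-1}$ vanishes whenever $N$ divides $m$, so the fermionic rule has counterexamples for every $N\geq3$. There are also less regular failures. For $m=7$ we have $\Theta_3=20(1+\zeta)(1+\zeta+\zeta^2)$, which vanishes when $N=3$.

Triple degeneracies are now completely classified. One occupied phase gives a block of size 1, and two give a block of size 3. Three phases give $4+2$, unless they form an equilateral triangle, in which case they give $4+1+1$. The last case accounts for the three eigenvectors found independently in Section 3.

### 4.8 Vanishing couplings

If some couplings vanish, the nonzero $h_i$ fall into runs of consecutive terms. A run of length $M'$ obeys the same algebra as a connected chain on $\lceil M'/2\rceil$ sites.

The nonzero terms generate a twisted group algebra of a finite group, which is semisimple. Every nontrivial monomial in them, with exponents less than $N$, is traceless both on $V$ and on the tensor product of these shorter chains. The two characters are thus proportional, and $V$ is a sum of copies of the tensor product. On each copy $H$ is the sum of the Hamiltonians of the runs.

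Theorem 2 therefore applies to each run separately, and the degrees (12) add. In particular, $H$ is diagonalisable exactly when each run has distinct nonzero $\epsilon_j^N$. This covers all complex couplings in Eq. (1).

## 5 The uniform chain

Now take $L\ge2$, $\lambda_j=\lambda$, $J_1=\dots=J_{L-1}=1$ and $J_L=0$, as in Ref. [3]. At $\lambda=0$ the Hamiltonian is diagonal. Otherwise put $\mu^2=\lambda^N$. The quasienergies, with multiplicity, are given by [20]

$$\epsilon^N=1+\mu^2+2\mu\gamma,\qquad \mu U_L(\gamma)+U_{L-1}(\gamma)=0,\tag{17}$$

where $\gamma=\cos k$, and $U_j(\gamma)=\sin([j+1]k)/\sin k$ are the Chebyshev polynomials.

**Theorem 6.** *The uniform chain has exactly $N(L-1)$ EPs, all with $0<|\lambda|<1$. At each there is a single repeated quasienergy, which is double and satisfies*

$$\epsilon^N=\frac{1-\lambda^N}{2L+1}.\tag{18}$$

*The Jordan form has $\frac12(N^L-N^{L-1})$ blocks of size two and $N^{L-1}$ of size one.*

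*Proof.* Put $K=2L+1$. The polynomials $U_L$ and $U_{L-1}$ have only real zeros, and none in common. A root of Eq. (17) of multiplicity $m$ is therefore a zero of order $m-1$ of

$$\mathcal W=U_L'U_{L-1}-U_LU_{L-1}'=2\sum_{j=0}^{L-1}U_j^2=\frac{K\sin k-\sin Kk}{2\sin^3k}.$$

This recovers the condition $\sin Kk=K\sin k$ of Ref. [3].

The polynomial $\mathcal W(\gamma)$ is even, has degree $2L-2$, and has no real zeros. A multiple zero would also satisfy $\cos Kk=\cos k$, which forces $\sin k=0$ and hence real $\gamma$. So there are $2L-2$ simple zeros, and no quasienergy is more than double. Each zero determines a finite nonzero value $\mu=-\sin Lk/\sin([L+1]k)$.

At such a point, trigonometric identities give

$$\epsilon^N=\frac{\sin^2k}{\sin^2([L+1]k)},\qquad 1-\mu^2=\frac{\sin Kk\,\sin k}{\sin^2([L+1]k)}=K\epsilon^N,$$

which is Eq. (18). Thus $\lambda^N$ determines the repeated quasienergy, and by Eq. (17) it determines $\gamma$ up to sign. The zeros $\pm\gamma$ give the same $\lambda^N$. There are therefore exactly $L-1$ values of $\lambda^N$, each with one double quasienergy.

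By Theorem 3 these give all the EPs. Each of the $\binom N2N^{L-2}$ labels with two different phases in the double cluster contributes a block of size two, and all other labels contribute blocks of size one.

Finally, write $k=x+iy$, where $y\ne0$. Then

$$|\sin([L+1]k)|^2-|\sin Lk|^2=\sinh Ky\,\sinh y+\sin Kx\,\sin x .$$

The first term is positive. The real part of the EP condition is $\sin Kx\cosh Ky=K\sin x\cosh y$, so the second term is nonnegative. Hence $|\mu|<1$. ∎

### 5.1 The thermodynamic limit

A leading-order expansion in Ref. [3] places the EPs at the $(NL)$th roots of unity as $L\to\infty$. The correction turns out to be larger than the spacing between them.

Fix $\delta>0$, and consider the integers $j$ for which $\theta_j=(4j+1)\pi/2K$ lies in $[\delta,\pi-\delta]$. With $w=e^{ik}$, the EP condition is implied by

$$k=\theta_j+\frac iK\ln\frac{2K\sin k}{1-w^{2K}} .$$

Take the disc of radius $1/K$ about $k_j=\theta_j+\frac iK\ln(2K\sin\theta_j)$. On this disc $w^K=O(1/K)$, and the right-hand side equals $k_j+O(K^{-2}\ln K)$, uniformly in $j$. For large $K$, Rouché's theorem gives one solution in the disc, and it satisfies the same estimate.

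The EP condition can also be written as $Kw^{K-1}(1-w^2)=1-w^{2K}$. Hence

$$\mu=-w\,\frac{1-w^{K-1}}{1-w^{K+1}}=-w\Big(1-\frac1K+O(K^{-2})\Big),$$

and therefore

$$\lambda^N=\exp\Big[2i\theta_j-\frac2K\big(1+\ln(2K\sin\theta_j)\big)+O(K^{-2}\ln K)\Big].\tag{19}$$

By the exact count in Theorem 6, this describes all but a fraction $2\delta/\pi+o(1)$ of the EPs. Since $\delta$ is arbitrary, the EPs do become uniformly distributed on the unit circle. However, the points (19) lie at a distance asymptotic to $\ln L/(NL)$ from the circle, while their spacing is asymptotic to $2\pi/(NL)$.

## 6 Conclusion

The main result is the normal form (10), which together with Section 4.8 describes the open free parafermion Hamiltonian for all $N$, all $L$ and all complex couplings. A connected chain is at an EP exactly when the $\epsilon_j^N$ include a repeated value or zero. The largest Jordan block on each joint generalised eigenspace has size $D_{\mathbf n}+1$, with $D_{\mathbf n}$ given by Eq. (12).

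For the uniform chain this proves the count and block structure proposed by Henry and Batchelor, and shows that the order never exceeds two. Site-dependent couplings raise the order to the sharp limits (13) and (14), which are quadratic in $L$. At the nilpotent point of Section 4.5, the evolution operator $e^{-iHt}$ is a polynomial in $t$ of degree exactly $(N-1)L(L+1)/2$.

The smaller blocks are always determined by the ranks of powers of $\ell$ in the rings (8) and (9), which do not involve the couplings. They have been given in closed form in the cases of Theorem 4 and for all triple degeneracies of a nonzero quasienergy. No closed formula is claimed for the remaining cases. Theorem 5 shows that such a formula would have to detect which roots of unity are zeros of the polynomials $\Theta_r$, an arithmetic feature with no counterpart for free fermions.
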